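\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Riemann sums and partition regularity]{Riemann sums of multiplicative functions and a short proof of the three squares theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

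\begin{abstract}
Frantzikinakis and Host proved that a class of homogeneous quadratic equations, including $16x^2+9y^2=n^2$ and $x^2+y^2-xy=n^2$, is partition regular in the variables $x,y$. Their proof and its later variants depend on the inverse theorem for the Gowers $U^3$-norm. We give a short proof that needs only Bochner's theorem and the inequalities of Bessel and Cauchy--Schwarz. It also covers $x^2+y^2=n^2$. The main step is to average Riemann sums over a multiplicative F\o lner sequence of denominators. For the resulting integral on $\Q$, we show that a certain triple correlation of a multiplicative function vanishes unless the function is $x^{i\tau}$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Partition regularity of quadratic equations}
Rado~\cite{R} determined the linear equations that have a monochromatic solution in every finite coloring of $\N$. No such criterion is available for quadratic equations in three variables, but much can be said if only two of the variables have to share a color.

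\begin{definition}
We call $p(x,y,n)=0$ \emph{partition regular} if every finite coloring of $\N$ admits a solution $x,y,n\in\N$ in which $x$ and $y$ are distinct and have the same color.
\end{definition}

Consider a form with integer coefficients
\begin{equation}\label{E:p}
p(x,y,z)=ax^2+by^2+cz^2+dxy+exz+fyz,\qquad abc\neq0.
\end{equation}
The three squares theorem of Frantzikinakis and Host~\cite[Theorem~1.1]{FH13} (see also~\cite{FH17}) treats the case where the discriminants of $p(x,0,z)$, $p(0,y,z)$ and $p(x,x,z)$ are non-zero squares. It is deduced from a decomposition of multiplicative functions, whose proof combines K\'atai's criterion~\cite{K} with the $U^3$-inverse theorem~\cite{GT08} and quantitative equidistribution on nilmanifolds~\cite{GT12}. Frantzikinakis, Klurman and Moreira~\cite{FKM} removed the hypothesis on the third discriminant. They use the Gowers uniformity of aperiodic multiplicative functions from~\cite{FH17}, together with concentration estimates for pretentious ones. The recent quantitative treatment of Pythagorean pairs by Xiao~\cite{X} also goes through a $U^3$-inverse theorem, as does every proof of the three squares theorem known to us.

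The purpose of this article is to give a proof that uses none of these tools. Let
$$
\Omega:=\{x/y\colon x,y,z\ \text{are positive reals and}\ p(x,y,z)=0\}.
$$

\begin{theorem}[The three squares theorem]\label{T:main}
Let $p$ be as in \eqref{E:p}, and suppose that $e^2-4ac$ and $f^2-4bc$ are non-zero squares.
\begin{enumerate}
\item[(i)] For every finite coloring of $\N$ there are distinct $x,y\in\N$ of the same color and a non-zero integer $n$ with $p(x,y,n)=0$.
\item[(ii)] The equation $p(x,y,n)=0$ is partition regular, that is, one can always take $n\in\N$, if and only if the closure of $\Omega$ in $[0,\infty]$ contains $0$, $1$ or $\infty$.
\end{enumerate}
\end{theorem}

In~\cite{FH13} the conclusion is stated with $n\in\N$ and with no condition on $\Omega$. Some condition is needed: the form $2x^2+2y^2+z^2+xy+3xz+3yz$ has discriminants $1,1,16$ and no positive zeros. Part~(i) is the statement with the sign of $n$ left free, as in~\cite{FKM}. Part~(ii) gives the statement with $n\in\N$ for every form for which it is true. The sign plays no role when $e=f=0$, so we get:

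\begin{corollary}
If $a$ and $b$ are non-zero squares and $d\in\Z$, then $ax^2+by^2+dxy=n^2$ is partition regular.
\end{corollary}

\subsection{Parametric reformulation}
The ratios $x/y$ are parametrized by rational functions
\begin{equation}\label{E:R}
R(t)=\lambda\,\frac{(t+u)(t+v)}{t},\qquad \lambda,u,v\in\Q,\quad \lambda\neq0,\quad u\neq v.
\end{equation}
For instance, if $R(t)=(t^2-36)/(16t)$, then $16R(t)^2+9=\big((t^2+36)/(4t)\big)^2$. The general case is an exercise in completing the square, carried out in Appendix~\ref{A:param}.

\begin{proposition}\label{P:param}
Let $p$ be as in Theorem~\ref{T:main}. Then $\Omega$ is a finite union of intervals, and there is $R$ of the form \eqref{E:R} with the following property. For every open set $U$ that meets $\Omega$ there is a non-empty open interval $I\subset\R\setminus\{0\}$ such that $R(I)\subset U$ and, for every rational $t\in I$, the equation $p(R(t),1,z)=0$ has a positive rational root $z$.
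\end{proposition}

Throughout, we fix a \emph{multiplicative F\o lner sequence} $(\Phi_K)$. This is a sequence of finite subsets of $\N$ with $|r\Phi_K\triangle\Phi_K|/|\Phi_K|\to0$ for every positive rational $r$; the set of divisors of $(K!)^K$ is an example. The \emph{multiplicative density} of $E\subset\N$ is $\limsup_K|E\cap\Phi_K|/|\Phi_K|$. Note that
\begin{equation}\label{E:div}
\text{for each $q\in\N$, the proportion of multiples of $q$ in $\Phi_K$ tends to $1$.}
\end{equation}
We deduce Theorem~\ref{T:main} from a density statement.

\begin{theorem}[Density regularity]\label{T:density}
Let $E\subset\N$ have positive multiplicative density. There is an open set $U\subset(0,\infty)$, containing $1$ and accumulating at $0$ and $\infty$, with the following property. If $R$ is as in \eqref{E:R} and $I\subset\R\setminus\{0\}$ is a non-empty open interval with $R(I)\subset U$, then for some rational $t\in I$ the set $\{y\in E\colon R(t)y\in E\}$ has positive multiplicative density.
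\end{theorem}

\subsection{Riemann sums of multiplicative functions}
Let $\CM$ be the compact dual of the discrete multiplicative group $\Q^+$; its elements are the completely multiplicative functions of modulus $1$. We extend $\chi\in\CM$ to $\Q$ by $\chi(-x)=\chi(x)$ and $\chi(0)=0$. We call $\chi$ \emph{Archimedean} if $\chi(x)=x^{i\tau}$ on $\Q^+$ for some $\tau\in\R$. This holds exactly when $\chi$ is continuous at $1$ for the usual topology.

For a bounded function $F\colon\Q\to\C$ with bounded support, we let
$$
S_K(F):=\E_{Q\in\Phi_K}\ \frac1Q\sum_{j\in\Z}F(j/Q).
$$

\begin{theorem}[Vanishing of a triple correlation]\label{T:vanish}
Let $\chi\in\CM$ be non-Archimedean, let $u,v\in\Q$ be distinct, and let $\psi\in C_c(\R)$. Then
$$
\lim_{K\to\infty}S_K\big(t\mapsto\psi(t)\,\ov\chi(t)\,\chi(t+u)\,\chi(t+v)\big)=0.
$$
\end{theorem}

\subsection{Proof strategy and relation to earlier work}
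A limit of the averages $S_K$ is an integral on $\Q$ that obeys the change of variables formula for every rational affine map. A dilation therefore gives
$$
C(s):=\int\psi(t)\,\ov\chi(t)\,\chi(t+us)\,\chi(t+vs)\,dt=\chi(s)\,\kappa(s),
$$
where $\kappa$ is continuous and $\kappa(1)$ is the quantity that should vanish. Suppose that it does not. Then $\chi$ is, near $1$, a continuous multiple of a triple correlation. One application of Cauchy--Schwarz leads from there to the Fourier coefficients of the functions $\chi(s+h)\ov\chi(s)$. These functions are dilates of one another, and Bessel's inequality then shows that they are orthogonal to all discontinuous additive characters. This forces $C$ to be continuous at $1$, and so $\chi$ is Archimedean.

Several ingredients come from earlier work. The reduction to multiplicative functions through a spectral measure is from~\cite{FH13}. The normal form \eqref{E:R}, the averaging of a parameter $Q$ over $\Phi_K$, and the separate treatment of Archimedean characters are from~\cite{FKM}, which is the work closest to ours. Averages on a field that are invariant under both translations and dilations were used by Bergelson and Moreira~\cite{BM}. Playing the dilation symmetry of an odd order correlation against its additive structure is an idea of Tao and Ter\"av\"ainen~\cite{TT}. Lemma~\ref{L:Bessel} is modeled on the Cauchy--Schwarz argument by which Gowers~\cite{G} finds additive structure in the frequencies of derivatives. What we add is the observation that exact dilation invariance makes this elementary argument sufficient.

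We bypass the decomposition theorem of~\cite{FH13} and do not reprove it, and we obtain no quantitative bounds.

\subsection{Notation and conventions}
We write $\N=\{1,2,\dots\}$, $\E_{x\in A}$ for the average over a finite set $A$, and $|J|$ for the length of an interval $J$. The space $C_c(\R)$ consists of the continuous complex functions with compact support. An \emph{additive character} is a homomorphism from $(\Q,+)$ to the unit circle. Continuity of a function on $\Q$ always refers to the topology inherited from $\R$. We use Bochner's theorem~\cite[\S1.4.3]{Ru} in this form: a positive definite function on a countable discrete Abelian group is the Fourier transform of a finite positive measure on the dual group.

\section{Proof of partition regularity assuming the vanishing result}

\subsection{Proof of Theorem~\ref{T:density}}
Let $\delta>0$ be the multiplicative density of $E$. Pass to a subsequence of $(\Phi_K)$ along which $|E\cap\Phi_K|/|\Phi_K|\to\delta$ and the limits
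$$
\varphi(r):=\lim_K\E_{y\in\Phi_K}\one_E(y)\one_E(ry),\qquad r\in\Q^+,
$$
exist. By the F\o lner property, $\varphi-\delta^2$ is the autocorrelation of $\one_E-\delta$ and is positive definite on $\Q^+$. Hence there is a finite positive measure $\nu$ on $\CM$ with
$$
\varphi(r)=\delta^2+\int_\CM\chi(r)\,d\nu(\chi).
$$
The Archimedean characters form a $\sigma$-compact subset of $\CM$, parametrized by $\tau\in\R$. View the restriction of $\nu$ to this set as a measure $\nu_0$ on $\R$, and let
$$
\varphi_0(x):=\delta^2+\int_\R\cos(\tau\log x)\,d\nu_0(\tau),\qquad U:=\{x>0\colon\varphi_0(x)>0\}.
$$
The set $U$ is open, contains $1$, and is invariant under $x\mapsto1/x$. It is unbounded, since $\frac1T\int_0^T\varphi_0(\exp y)\,dy\to\delta^2+\nu_0(\{0\})>0$ as $T\to\infty$.

Given $R$ and $I$, choose a non-zero $\psi\geq0$ in $C_c(\R)$ with $\supp\psi\subset I$. If $\chi$ is not Archimedean, then $S_K(\psi\cdot\chi\circ R)\to0$ by Theorem~\ref{T:vanish}. If $\chi(x)=x^{i\tau}$, then by \eqref{E:div} these averages of Riemann sums converge to $\int_I\psi(t)R(t)^{i\tau}dt$. Integrating with respect to $\nu$, using bounded convergence, and taking real parts, we get
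$$
\lim_K S_K(\psi\cdot\varphi\circ R)=\int_I\psi(t)\,\varphi_0(R(t))\,dt>0.
$$
Thus $\varphi(R(t))>0$ for some rational $t\in I$. \qed

\subsection{Proof of Theorem~\ref{T:main}}
We begin with (ii). Suppose that the closure of $\Omega$ contains $0$, $1$ or $\infty$. Some color class $E$ has positive multiplicative density; let $U$ be given by Theorem~\ref{T:density}. As $\Omega$ is a finite union of intervals, it meets $U$. Take $R$ and $I$ from Proposition~\ref{P:param}, and shrink $I$ so that $R\neq1$ on $I$. We obtain a rational $t\in I$ and a positive rational $z$ such that $p(R(t),1,z)=0$ and $\{y\in E\colon R(t)y\in E\}$ has positive multiplicative density. By \eqref{E:div}, this set contains a multiple $y$ of the denominator of $z$. Then $x:=R(t)y$, $y$ and $n:=zy$ form the required solution.

Conversely, if the closure of $\Omega$ avoids $0$, $1$ and $\infty$, there are $\theta>0$ and $L\in\N$ with $\theta\leq|\log\rho|\leq L\theta$ for all $\rho\in\Omega$. Color $x$ by $\lfloor\theta^{-1}\log x\rfloor$ modulo $L+1$. Then $x$ and $y$ have different colors whenever $x/y\in\Omega$.

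For (i), note that $p(0,1,z)=cz^2+fz+b$ has two simple non-zero real roots. After replacing $z$ by $-z$ if necessary, one of them is positive. Then $p(\rho,1,z)$ has a positive root for all small $\rho>0$, so (ii) applies. \qed

\begin{remark}
Theorem~\ref{T:density} also yields the patterns $k\ell_0m(m+\ell_1n)$, $k\ell_0(m+\ell_2n)(m+\ell_3n)$ with $k,m,n\in\N$ of~\cite[Theorems~1.5 and~2.1]{FH13}, where $\ell_0,\ell_1>0$ and $\ell_2\neq\ell_3$. Unless the two expressions coincide identically, we may assume that $\ell_3\notin\{0,\ell_1\}$. Their ratio then has the form \eqref{E:R} in the variable $t=(m+\ell_2n)/(m+\ell_3n)$. Since $R(1)=1$, we can take for $I$ a short interval with endpoint $1$, on the side where $n/m>0$.
\end{remark}

\section{Fourier analysis of multiplicative functions on $\Q$}

\subsection{An integral on the rationals}
Fix a non-principal ultrafilter on $\N$. For bounded $F\colon\Q\to\C$ with bounded support, let $\int F(t)\,dt$ be the limit of the bounded sequence $S_K(F)$ along this ultrafilter, and write $\int_JF:=\int\one_JF$. \emph{In this section and the next, all integrals in $s$ or $t$ have this meaning, and these variables are rational.}

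This functional is linear and positive, so it satisfies the Cauchy--Schwarz inequality. By \eqref{E:div}, it agrees with the Riemann integral on restrictions of Riemann integrable functions. Moreover,
\begin{equation}\label{E:affine}
\int F(rt+h)\,dt=\frac1{|r|}\int F(t)\,dt\qquad(r,h\in\Q,\ r\neq0).
\end{equation}
Indeed, translation by $h$ does not change the Riemann sum of mesh $1/Q$ when $Qh\in\Z$, which holds for almost all $Q\in\Phi_K$ by \eqref{E:div}. Dilation by $r$ turns this sum into $1/|r|$ times the sum of mesh $|r|/Q$, and $\Phi_K$ is asymptotically invariant under $Q\mapsto Q/|r|$.

The integral is only finitely additive. We never interchange two such integrals, and we pass to a limit under one only when the convergence is uniform or in mean.

\subsection{Discontinuous additive characters}
Let $\xi$ be a discontinuous additive character and $J$ a bounded interval. Translating by $h$ gives $|1-\xi(h)|\cdot|\int_J\xi|\leq2|h|$. Since $\xi(h)$ does not tend to $1$ as $h\to0$, we have $\int_J\xi=0$. The same applies to $s\mapsto\xi(qs)$ for every rational $q\neq0$. So the functions $\xi(qs)$, $q\in\Q$, are orthogonal on $J$, and Bessel's inequality gives
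\begin{equation}\label{E:Bessel}
\sum_{q\in\Q}\Big|\int G(s)\,\xi(qs)\,ds\Big|^2\leq|J|^2\qquad\text{whenever }|G|\leq\one_J.
\end{equation}

\begin{lemma}[Orthogonality]\label{L:Bessel}
If $\chi\in\CM$, $\psi\in C_c(\R)$, and $\xi$ is a discontinuous additive character, then
$$
B:=\int\psi(s)\,\chi(s+1)\,\ov\chi(s)\,\xi(s)\,ds=0.
$$
\end{lemma}

\begin{proof}
Let $J$ be a bounded interval containing $\supp\psi+[1,2]$ and let $F:=\chi\one_J$. For rational $h\in[1,2]$ put $V_h(s):=F(s+h)\,\xi(s/h)$. Replacing $s$ by $s/h$ and using multiplicativity, we get
$$
B=\int h^{-1}\psi(s/h)\,\chi(s+h)\,\ov\chi(s)\,\xi(s/h)\,ds.
$$
By the uniform continuity of $\psi$, it follows that
\begin{equation}\label{E:B}
\int\psi\,\ov\chi\,V_h\longrightarrow B\qquad\text{as }h\to1.
\end{equation}
On the other hand, a translation gives
$$
\Big|\int V_h\ov{V_k}\Big|=\Big|\int F(s+h-k)\,\ov F(s)\,\xi\Big(\frac{k-h}{hk}\,s\Big)\,ds\Big|.
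$$
Let $h,k$ range over $P:=\{1+j/H^2\colon j=1,\dots,H\}$. Among the pairs with a given non-zero difference $h-k$, the products $hk$ are distinct, so \eqref{E:Bessel} applies to these pairs. There are fewer than $2H$ such differences and there are $H$ diagonal pairs. Therefore
$$
\sum_{h,k\in P}\Big|\int V_h\ov{V_k}\Big|^2\leq3H|J|^2,\qquad\text{and so}\qquad
\int\big|\E_{h\in P}V_h\big|^2\leq|J|\sqrt{3/H}.
$$
Average \eqref{E:B} over $h\in P$, apply Cauchy--Schwarz, and let $H\to\infty$. This gives $B=0$.
\end{proof}

\subsection{Double correlations}
Fix distinct $u,v\in\Q$. By a \emph{double correlation} we mean a function
$$
\gamma(s)=\int F_1(t+us)\,F_2(t+vs)\,dt,
$$
where $F_1,F_2$ are bounded and have bounded support. The following is Wiener's classical lemma in our setting.

\begin{lemma}[Approximation by characters]\label{L:Wiener}
For every double correlation $\gamma$, bounded interval $J$ and $\ve>0$, there is a finite linear combination $\gamma'$ of additive characters with $\int_J|\gamma-\gamma'|<\ve$.
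\end{lemma}

\begin{proof}
By \eqref{E:affine} we may assume that $u=1$ and $v=0$. Choose $L\in\N$ such that $[-L,L]$ contains $J$ and the supports of $F_1,F_2$. Let $T:=[-3L,3L)$, and let $\widetilde F_i$ be the $6L$-periodic function that equals $F_i$ on $T$. For $s\in J$ we have $\gamma(s)=\int_T\widetilde F_1(t+s)\widetilde F_2(t)\,dt$. Translations preserve the form $\int_TG_1\ov{G_2}$ on bounded $6L$-periodic functions. So, by Bochner's theorem and polarization, $\gamma$ agrees on $J$ with the Fourier transform of a complex measure on the dual of the discrete group $\Q/6L\Z$.

The atoms of this measure contribute a uniformly convergent series of additive characters. It remains to show that its non-atomic part $\sigma$ satisfies $\int_T|\widehat\sigma|^2=0$. If $N!$ divides $Q$, then orthogonality of characters on the finite group $Q^{-1}\Z/6L\Z$ gives
$$
\frac1Q\sum_{j/Q\in T}|\widehat\sigma(j/Q)|^2\leq6L\,(|\sigma|\times|\sigma|)\big\{(\xi,\xi')\colon\xi(1/N!)=\xi'(1/N!)\big\}.
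$$
By \eqref{E:div}, the same bound holds for $\int_T|\widehat\sigma|^2$. As $N\to\infty$, the sets on the right decrease to the diagonal, which has measure zero.
\end{proof}

\begin{proposition}[Continuity off the diagonal]\label{P:cont}
Let $\chi\in\CM$, $\psi\in C_c(\R)$, and let $\gamma$ be a double correlation. Then
$$
A(h,k):=\int\psi(s)\,\gamma(s)\,\chi(s+h)\,\ov\chi(s+k)\,ds
$$
is continuous on $\{(h,k)\in\Q^2\colon h\neq k\}$.
\end{proposition}

\begin{proof}
The approximation in Lemma~\ref{L:Wiener} changes $A$ by at most $\ve\|\psi\|_\infty$, uniformly in $h,k$. So it suffices to prove the claim with an additive character $\xi$ in place of $\gamma$. Replacing $s$ by $(h-k)s-k$, we get
$$
A(h,k)=|h-k|\int(\psi\xi)\big((h-k)s-k\big)\,\chi(s+1)\,\ov\chi(s)\,ds.
$$
If $\xi$ is continuous, then $\psi\xi$ is uniformly continuous with bounded support, and the right side is continuous in $(h,k)$. If $\xi$ is discontinuous, then so is $s\mapsto\xi((h-k)s)$, and the right side vanishes by Lemma~\ref{L:Bessel}.
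\end{proof}

\section{Proof of the vanishing result}
Let $\chi,u,v,\psi$ be as in Theorem~\ref{T:vanish}. For $s,\eta\in\Q$ we define
$$
C(s):=\int\psi(t)\,\ov\chi(t)\,\chi(t+us)\,\chi(t+vs)\,dt,\qquad w_\eta(s):=\chi(s+\eta)-\chi(s).
$$
Since the ultrafilter is arbitrary, it suffices to show that $C(1)=0$.

\subsection{A van der Corput estimate}

\begin{lemma}\label{L:vdC}
For every $\phi\in C_c(\R)$ we have $\int\phi\,\ov{w_\eta}\,C\to0$ as $\eta\to0$.
\end{lemma}

\begin{proof}
Let $J$ be a bounded interval containing $\supp\phi-[0,1]$. Let $F:=\chi\one_{[-L,L]}$, with $L$ so large that $|t+us|,|t+vs|\leq L$ for $t\in\supp\psi$ and $s\in\supp\phi$. For $h\in P:=\{j/H\colon j=1,\dots,H\}$ put
$$
W_h(s,t):=\phi(s+h)\,\ov{w_\eta}(s+h)\,F(t+us+uh)\,F(t+vs+vh).
$$
Translating $s$ by $h$ and averaging over $P$, we get
$$
\int\phi\,\ov{w_\eta}\,C=\int_J\Big(\int\psi(t)\,\ov\chi(t)\,\E_{h\in P}W_h(s,t)\,dt\Big)ds.
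$$
The iterated integral is a positive linear functional, so Cauchy--Schwarz gives
\begin{equation}\label{E:CS}
\Big|\int\phi\,\ov{w_\eta}\,C\Big|^2\leq|J|\int|\psi|^2\cdot\E_{h,k\in P}\int\Big(\int W_h\ov{W_k}\,dt\Big)ds.
\end{equation}
The terms with $h=k$ contribute $O(1/H)$, uniformly in $\eta$. The term indexed by $h\neq k$ is
$$
\int\phi(s+h)\,\ov\phi(s+k)\,\gamma(s)\,w_\eta(s+k)\,\ov{w_\eta}(s+h)\,ds,
$$
where $\gamma$ is the double correlation of $F_1(t):=F(t+uh)\ov F(t+uk)$ and $F_2(t):=F(t+vh)\ov F(t+vk)$. Neither $\gamma$ nor the weight $\phi(s+h)\ov\phi(s+k)$ depends on $\eta$. If $A$ is the function that Proposition~\ref{P:cont} attaches to this weight and to $\gamma$, the term equals
$$
A(k+\eta,h+\eta)-A(k+\eta,h)-A(k,h+\eta)+A(k,h),
$$
which tends to $0$ with $\eta$. To finish, let $\eta\to0$ and then $H\to\infty$ in \eqref{E:CS}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:vanish}}
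For rational $s>0$, replacing $t$ by $st$ gives
\begin{equation}\label{E:homog}
C(s)=\chi(s)\,\kappa(s),\qquad\text{where}\quad\kappa(s):=s\int\psi(st)\,\ov\chi(t)\,\chi(t+u)\,\chi(t+v)\,dt.
\end{equation}
The last formula makes sense for all real $s>0$ and defines a continuous function, since $\psi\in C_c(\R)$.

Suppose that $C(1)=\kappa(1)\neq0$. Choose $\phi\geq0$ in $C_c(\R)$ that equals $1$ on an open interval $I\ni1$ and has support in $\{s>0\colon\kappa(s)\neq0\}$. Lemma~\ref{L:vdC}, applied to $\phi/\kappa$, shows that $\int\phi\,\ov{w_\eta}\,\chi\to0$. Since $|w_\eta|^2=-2\operatorname{Re}(\ov{w_\eta}\,\chi)$ outside two points, we deduce that
$$
\int_I|w_\eta|^2\longrightarrow0\qquad\text{as }\eta\to0.
$$
For rational $r\neq0$ we have $|w_\eta(rs)|=|w_{\eta/r}(s)|$, so the same holds with $rI$ in place of $I$. Any bounded interval $J$ is covered by finitely many intervals $rI$ together with an arbitrarily short interval around $0$. As $|w_\eta|\leq2$, it follows that $\int_J|w_\eta|^2\to0$. Consequently,
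$$
|C(1+\eta)-C(1)|\leq\int|\psi(t)|\,\big(|w_{u\eta}(t+u)|+|w_{v\eta}(t+v)|\big)\,dt\longrightarrow0.
$$
By \eqref{E:homog}, $\chi=C/\kappa$ is continuous at $1$. So $\chi$ is Archimedean, contrary to our hypothesis. \qed

\appendix
\section{Parametrization of the solutions}\label{A:param}

\begin{proof}[Proof of Proposition~\ref{P:param}]
Replacing $p$ by $-p$ if necessary, we assume that $c>0$. Write $e^2-4ac=\alpha^2$ and $f^2-4bc=\beta^2$ with $\alpha,\beta\in\N$, and let $\mu:=(ef-2cd)/\alpha$. Then
$$
4c\,p(\rho,1,z)=(2cz+e\rho+f)^2-D(\rho),\qquad\text{where}\quad D(\rho):=(\alpha\rho+\mu)^2-\mu^2+\beta^2.
$$
On $Z:=\{\rho\in\R\colon D(\rho)\geq0\}$ the larger root $z(\rho):=(\sqrt{D(\rho)}-e\rho-f)/(2c)$ is continuous, and
$$
\Omega=\{\rho\in Z\colon\rho>0,\ z(\rho)>0\}.
$$
Thus $\Omega$ is relatively open in $Z$. It is a finite union of intervals, because $z(\rho)$ can vanish only at the zeros of the non-zero polynomial $p(\rho,1,0)$.

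The function
$$
R(t):=\frac{(t-\mu-\beta)(t-\mu+\beta)}{2\alpha t}
$$
has the form \eqref{E:R}. For real $\rho$ and $t\neq0$, expanding both sides shows that
$$
\rho=R(t)\quad\Longleftrightarrow\quad D(\rho)=(t-\alpha\rho-\mu)^2.
$$
Hence $R$ maps $\R\setminus\{0\}$ into $Z$, and $z(R(t))$ is rational when $t$ is. Also, each $\rho\in Z$ equals $R(t)$ for a non-zero $t=\alpha\rho+\mu\pm\sqrt{D(\rho)}$, unless $\alpha\rho+\mu=D(\rho)=0$. There is at most one such exceptional $\rho$, and if there is one then $Z=\R$. So the image of $R$ is dense in $Z$. If an open set $U$ meets $\Omega$, it follows that $R^{-1}(U\cap\Omega)$ is open and non-empty, and any non-empty open interval $I$ inside it has the required properties.
\end{proof}

\end{document}
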